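\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Stab}{Stab}

\title[Asphericity of cubical presentations by projections]{Asphericity of cubical presentations:\\ a proof by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
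We give a short proof of Arenas' theorem that the reduced space of a $C(9)$ cubical presentation is aspherical. Using nearest-point projections and one application of Euler's formula, we show that finitely many conjugates of the relator subgroups always generate a free product of such conjugates. The theorem follows by taking a direct limit. No result of cubical small-cancellation theory is assumed. In particular, we use neither the cubical Greendlinger Lemma nor the vanishing of $\pi_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the asphericity theorem for cubical small-cancellation presentations. A cubical presentation $\langle X\mid\{Y_i\}\rangle$ describes a quotient of the fundamental group of a non-positively curved cube complex $X$. One attaches a cone along each of a family of local isometries $Y_i\to X$, and takes the fundamental group of the resulting space $X^*$. As happens for a classical relator that is a proper power, several cones in the universal cover of $X^*$ may have the same base. Keeping only one of them gives the \emph{reduced space} $\bar X^*$. The following is the main theorem of~\cite{Are24}.

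\begin{theorem}[Theorem~\ref{thm:asph}]\label{thm:mainintro}
If a cubical presentation $X^*=\langle X\mid\{Y_i\}\rangle$ satisfies the $C(9)$ condition, then $\bar X^*$ is contractible, and so aspherical. In particular, if $X^*$ is reduced, then it is a $K(\pi_1X^*,1)$.
\end{theorem}

The definitions are recalled in Section~\ref{sec:back}. We do not require $X$ or the $Y_i$ to be compact or finite-dimensional, and there may be infinitely many $Y_i$.

We deduce Theorem~\ref{thm:mainintro} from a statement about groups. Call the elevations of the $Y_i$ to the universal cover $\widetilde X$ \emph{relators}. Each relator $Y$ is stabilised by a corresponding conjugate $H_Y$ of some $\pi_1Y_i$.

\begin{theorem}[Theorem~\ref{thm:free}]\label{thm:freeintro}
Let $\cF$ be a finite set of relators of a $C(9)$ cubical presentation, and let $N=\langle H_Y : Y\in\cF\rangle$. Then there are representatives $Z_1,\dots,Z_k$ of the $N$-orbits in $N\cF$ such that $N=H_{Z_1}*\cdots*H_{Z_k}$.
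\end{theorem}

This is a local form of the Cohen--Lyndon property~\cite{CL63}. It is all that asphericity requires, because homology commutes with direct limits.

\subsection{Relation to earlier work}
Asphericity of classical $C(6)$ presentations goes back to Lyndon~\cite{Lyn66}, and the cubical theory is due to Wise~\cite{Wis21}. Arenas proved that $\pi_2\bar X^*=0$ in~\cite{Are23a}, and Theorem~\ref{thm:mainintro} in~\cite{Are24}. The latter proof covers the cubical part of $\bar X^*$ by three kinds of subcomplexes, and establishes connectivity and Helly properties for their intersections. It then orders the cover as in~\cite{Are23b}, and analyses annular and M\"obius diagrams to obtain the Cohen--Lyndon property for the whole normal closure of the $\pi_1Y_i$. This is finally combined with the vanishing of $\pi_2$. These steps rest on Jankiewicz's $C(9)$ version of Greendlinger's Lemma~\cite{Jan17}.

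We use none of these results. Our only inputs are basic facts about convexity in CAT(0) cube complexes, Euler's formula, Bass--Serre theory for a single edge, and standard algebraic topology. Restricting to finitely many orbits of relators removes the need for a global ordering. Measuring angles by projections removes the need to analyse squares and dual curves in diagrams.

Several of the ideas have precedents. Lemma~\ref{lem:small} is a form of Wise's observation that contiguous pieces control all others~\cite{Wis21}. A metric that counts pieces is used in~\cite{AJW23}. Lemma~\ref{lem:between} is an analogue of Behrstock's inequality~\cite{Beh06}, and the tree in Section~\ref{sec:free} is modelled on the projection complexes of~\cite{BBF15}. Free products are obtained from rotating and spinning families in~\cite{DGO17,CMM21,BDD23}, but there the rotations must be large compared with other constants of the action, whereas we need the constant $9$. Removing one extreme relator at a time is analogous to collapsing finite subcomplexes of the universal cover of a diagrammatically reducible complex~\cite{CT00}. Our diagrams imitate Voronoi decompositions, they are improved by peak reduction, and the final count is a version of Lyndon's curvature formula~\cite{Lyn66}.

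\subsection{Strategy and structure}
Section~\ref{sec:back} fixes the conventions. In Section~\ref{sec:angles} we define the angle at one relator between two others. The unit of angle should be thought of as $\pi/4$, and the key estimate is that suitable triangles have angle sum at most $4$. In Section~\ref{sec:chains} we deduce that a chain of relators with all angles at least $4$ cannot return to the orbit in which it started. If there are finitely many orbits, such a chain must therefore get stuck. In Section~\ref{sec:free} we show that the relator at which it gets stuck splits off as a free factor, which proves Theorem~\ref{thm:freeintro}. Section~\ref{sec:asph} proves Theorem~\ref{thm:mainintro}, and Section~\ref{sec:comments} contains some comments.

\section{Background}\label{sec:back}

\subsection{Cube complexes}
Let $\widetilde X$ be a CAT(0) cube complex, with combinatorial metric $\dist$. We treat halfspaces and convex subcomplexes as non-empty sets of vertices. Paths are edge paths that are allowed to pause at a vertex. A hyperplane \emph{crosses} a set if both of its halfspaces meet that set. We write $\Sep(A,B)$ for the set of hyperplanes that have $A$ on one side and $B$ on the other. The following facts are standard~\cite{Sag95,Che00,Wis21}.

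\begin{enumerate}
\item[(F1)] Halfspaces, hyperplane carriers and non-empty intersections of convex sets are convex. If $A$ and $B$ are convex, then $\dist(A,B)=|\Sep(A,B)|$.
\item[(F2)] If $Y$ is convex, then each vertex $x$ has a unique nearest vertex $\pr_Y(x)$ in $Y$, and $\Sep(x,\pr_Y(x))=\Sep(x,Y)$. The projection $\pr_Y$ takes geodesics to geodesics (with pauses) and convex sets to convex sets. If $A$ is convex and meets $Y$, then $\pr_Y(A)=A\cap Y$.
\item[(F3)] Any three vertices have a \emph{median}, which is a vertex lying on the same side of each hyperplane as the majority of the three.
\end{enumerate}
By (F2), $\pr_Y$ moves no vertex across a hyperplane that crosses $Y$. Together with (F1), this gives:
\begin{enumerate}
\item[(F4)] If $A,B,Y$ are convex and $\pr_Y(A)\cap\pr_Y(B)=\emptyset$, then some hyperplane crossing $Y$ separates $A$ from $B$.
\end{enumerate}

\subsection{Cubical small-cancellation notions}
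We follow the conventions of~\cite{Are24}. In a \emph{cubical presentation} $X^*=\langle X\mid\{Y_i\}\rangle$, the complexes $X$ and $Y_i$ are connected and non-positively curved, and the maps $Y_i\to X$ are local isometries. The universal cover $\widetilde Y_i$ embeds in $\widetilde X$ as a convex subcomplex. As in~\cite{Are24}, each $\pi_1Y_i$ is taken to be non-trivial and normal in $\Stab_{\pi_1X}(\widetilde Y_i)$.

Let $\cR$ be the set of \emph{relators} $g\widetilde Y_i$ with $g\in\pi_1X$, where relators with different indices $i$ count as distinct. For $Y=g\widetilde Y_i$ put $H_Y=g(\pi_1Y_i)g^{-1}$. This is well defined, and $H_{gY}=gH_Yg^{-1}$.

\begin{definition}[Pieces]
A \emph{piece} of a relator $Y$ is a non-empty intersection of $Y$ with another relator, or with the carrier of a hyperplane that does not cross $Y$. The presentation satisfies the \emph{$C(9)$ condition} if no essential closed path in any $Y_i$ is a concatenation of fewer than nine paths that lift into pieces.
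\end{definition}

These are the abstract contiguous cone-pieces and wall-pieces of~\cite{Are24}. They are convex. For $y,y'\in Y$, let $\dist_Y(y,y')\in\{0,1,\dots,\infty\}$ be the least number of steps needed to go from $y$ to $y'$, where each step joins two vertices of a common piece of $Y$. We assume the $C(9)$ condition from now on, and use it only in the form
\begin{equation}\label{eq:nine}
\dist_Y(y,hy)\geq 9\qquad\text{for all } y\in Y \text{ and } h\in H_Y\setminus\{1\}.
\end{equation}
For vertices or sets of vertices $A,B$ of $\widetilde X$, we write $\dist_Y(A,B)$ for the least $\dist_Y$-distance between a vertex of $\pr_Y(A)$ and a vertex of $\pr_Y(B)$.

\begin{definition}[The reduced space]
Let $K=\langle H_Y:Y\in\cR\rangle$, which is the kernel of $\pi_1X\to\pi_1X^*$. The universal cover of $X^*$ is obtained from $\widetilde X/K$ by attaching a cone along every lift of every $Y_i$. Identifying the cones whose lifts differ by an element of $\Stab_{\pi_1X}(\widetilde Y_i)$ gives the \emph{reduced space} $\bar X^*$. Thus $\bar X^*$ is $\widetilde X/K$ with one cone, attached along $Y/H_Y\to\widetilde X/K$, for each $K$-orbit of relators $Y$. The presentation is \emph{reduced} if no identifications are made.
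\end{definition}

Cubical subdivision changes neither $\bar X^*$ nor the pieces, as spaces. It preserves the $C(9)$ condition, since two pieces that meet share an original vertex. We may therefore assume that no edge of $X$ is a loop.

\section{Projections and angles}\label{sec:angles}

\begin{lemma}\label{lem:small}
Let $Z$ be a relator, and let $A$ be either another relator or a convex set disjoint from $Z$. Then $\pr_Z(A)$ lies in a piece of $Z$.
\end{lemma}

\begin{proof}
If $A$ is a relator that meets $Z$, then $\pr_Z(A)=A\cap Z$ is a piece. Otherwise, take a shortest path from $Z$ to $A$. By (F1), the hyperplane $a$ dual to its first edge separates $Z$ from $A$. The carrier $C$ of $a$ meets $Z$, so $\pr_Z(C)=C\cap Z$ is a piece. For $x\in A$, a geodesic from $x$ to $\pr_Z(x)$ passes through $C$, and all of its vertices project to $\pr_Z(x)$. Hence $\pr_Z(x)\in C\cap Z$.
\end{proof}

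\begin{lemma}\label{lem:between}
Let $Z$ be a relator, and let $A,B$ be convex sets with $\dist_Z(A,B)\geq2$. Then
\begin{enumerate}
\item $\Sep(A,Z)\subsetneq\Sep(A,B)$, and in particular $\dist(A,Z)<\dist(A,B)$;
\item $\pr_A(B)\subset\pr_A(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, no halfspace disjoint from $Z$ meets both $A$ and $B$. This gives the inclusion in (1), and it is strict by (F4). If $b\in B$ and $\pr_A(b)\notin\pr_A(Z)$, then by (F4) some hyperplane crossing $A$ separates $b$ from $Z$. Its halfspace containing $b$ meets $A$ and $B$ and misses $Z$, which is impossible.
\end{proof}

\begin{definition}
A relator $Z$ \emph{hides} a relator $Y$ from a vertex $x$ if $\dist_Z(x,Y)\geq2$.
\end{definition}

Note that nothing hides $Y$ from a vertex of $Y$. The next lemma will let us push paths away from vertices at which hiding occurs.

\begin{lemma}\label{lem:detour}
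Suppose that $Z$ hides $Y$ from $u$, and let $t=\dist(u,Y)$.
\begin{enumerate}
\item We have $\dist(u,Z)<t$.
\item If $w$ is adjacent to $u$ and $\dist(w,Y)>t$, then $Z$ hides $Y$ from $w$.
\item Let each of $u_-,u_+$ be equal or adjacent to $u$, and at distance at most $t$ from $Y$. Then there is a path from $u_-$ to $u_+$ whose interior vertices are at distance less than $t$ from $Y$, and all of whose vertices are at distance less than $t$ from $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma~\ref{lem:between}(1).

In (2), the vertex $u$ lies on a geodesic from $w$ to any $y\in Y$. So $\pr_Z(u)$ lies on a geodesic from $\pr_Z(w)$ to $\pr_Z(y)$. Since pieces are convex, $\dist_Z(w,y)\leq1$ would imply $\dist_Z(u,y)\leq1$.

For (3), let $w$ be any neighbour of $u$ with $\dist(w,Y)\leq t$, and let $a$ be the hyperplane between them. The $w$-side of $a$ meets $Y$. It also meets $Z$, for otherwise $\pr_Z(u)=\pr_Z(w)$ and Lemma~\ref{lem:small} would give $\dist_Z(u,Y)\leq1$. Hence crossing $a$ away from $u$ never increases the distance to $Z$.

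Choose a neighbour $u'$ of $u$ with $\dist(u',Y)=t-1$, across a hyperplane $b\in\Sep(u,Y)$. We join each $w\in\{u_-,u_+\}$ to $u'$. If $w\in\{u,u'\}$, this takes at most one edge. Otherwise, with $a$ as above, choose $y\in Y$ on the $w$-side of $a$, and let $w'$ be the median of $w,u',y$. Then $\Sep(u,w')=\{a,b\}$, so $w,w',u'$ is a path, and $\dist(w',Y)=\dist(w,Y)-1<t$. By the previous paragraph, all the vertices used are at distance at most $\dist(u,Z)<t$ from $Z$.
\end{proof}

\begin{definition}[Angles]
For a relator $Y$ and relators $A,B\neq Y$, put
\[\angle_Y(A,B)=\sup_{x\in A}\dist_Y(x,B).\]
\end{definition}

This is not symmetric in $A$ and $B$. It satisfies $\angle_Y(A,C)\leq\angle_Y(A,B)+\angle_Y(B,C)$, and Lemma~\ref{lem:small} gives
\[\dist_Y(A,B)\leq\angle_Y(A,B)\leq\dist_Y(A,B)+1.\]

\begin{lemma}\label{lem:polygon}
Let $Z_1,\dots,Z_k$ be distinct relators, where $k\geq2$ and indices are read modulo $k$. Suppose that there is a vertex $x$ from which none of them hides another. Then
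\[\sum_{i=1}^k\angle_{Z_i}(Z_{i-1},Z_{i+1})\leq4(k-2).\]
\end{lemma}

\begin{proof}
For $k=2$ both angles vanish. For $k>3$, the triangle inequality bounds the sum by the total of the sums for $(Z_1,\dots,Z_{k-1})$ and $(Z_{k-1},Z_k,Z_1)$. By induction, it suffices to treat $k=3$.

Let $\theta_i=\angle_{Z_i}(Z_{i-1},Z_{i+1})$. Both $\pr_{Z_i}(Z_{i-1})$ and $\pr_{Z_i}(Z_{i+1})$ come within $\dist_{Z_i}$-distance $1$ of $\pr_{Z_i}(x)$, so $\theta_i\leq3$.

Suppose that $\theta_1\geq2$. Then $\pr_{Z_1}(Z_3)$ and $\pr_{Z_1}(Z_2)$ are disjoint, so some hyperplane crossing $Z_1$ separates $Z_2$ from $Z_3$. Its halfspace containing $Z_2$ meets $Z_1$ and misses $Z_3$. Lemma~\ref{lem:small} then gives $\theta_3=\angle_{Z_3}(Z_2,Z_1)\leq1$. By cyclic symmetry, at most one $\theta_i$ exceeds $1$.

Finally, if $\theta_1=3$ then $\dist_{Z_1}(Z_3,Z_2)\geq2$, and $\theta_3=0$ by Lemma~\ref{lem:between}(2). So the sum is at most $2+1+1$ or $3+1+0$.
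\end{proof}

\section{Straight chains do not close up}\label{sec:chains}

A set $\cC$ of relators is \emph{saturated} if it is invariant under the group $N_\cC=\langle H_Y:Y\in\cC\rangle$. Throughout this section, $\cC$ is saturated and $N=N_\cC$. Note that $N$ acts freely on $\widetilde X$.

\begin{definition}\label{def:chain}
A \emph{straight chain} of length $n\geq0$ consists of relators $Y_0,\dots,Y_n\in\cC$ with $Y_i\neq Y_{i+1}$, and vertices $x_i\in\pr_{Y_i}(Y_{i+1})$ for $0\leq i<n$, such that
\begin{enumerate}
\item[(S1)] no member of $\cC$ hides $Y_{i+1}$ from $x_i$, for $0\leq i<n$;
\item[(S2)] $\dist_{Y_i}(hx_i,Y_{i-1})\geq4$ for all $0<i<n$ and $h\in H_{Y_i}$.
\end{enumerate}
\end{definition}

(From here on the letters $Y_i$ denote relators, rather than the complexes of the presentation.)

\begin{proposition}\label{prop:chain}
If $Y_0,\dots,Y_n$ is a straight chain and $gY_0=Y_n$ for some $g\in N$, then $n=0$ and $g\in H_{Y_0}$.
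\end{proposition}

The case $n=0$ says:

\begin{corollary}\label{cor:stab}
For every $Y\in\cC$ we have $\Stab_N(Y)=H_Y$.
\end{corollary}

The rest of this section proves Proposition~\ref{prop:chain}. A \emph{counterexample} is a straight chain together with an element $g$ for which the proposition fails. When $n\geq1$ we put $x_n=gx_0\in Y_n$.

\subsection{Diagrams}
Our diagrams are labelled plane graphs, and contain no squares.

\begin{definition}
A \emph{diagram} for a counterexample is a finite connected graph $D$ in the plane, with a map $D\to\widetilde X/N$ that takes vertices to vertices and each edge to an edge or a vertex. In the unbounded face we draw $n$ non-crossing \emph{rays}, from vertices of $D$ to infinity. The components of the complement of $D$ and the rays are \emph{regions}. The bounded regions are \emph{inner}, and the others are \emph{outer}. Each region has a \emph{label} in $\cC$ and a chosen lift to $\widetilde X$ of its boundary path in $D$, as follows.
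\begin{enumerate}
\item For an inner region labelled $Y$, the lift runs from some vertex $x$ to $hx$, where $h\in H_Y$. We call $h$ the \emph{holonomy}.
\item If $n=0$, the outer region is labelled $Y_0$, and its lift runs from some vertex $x$ to $gx$. Its holonomy is $g$.
\item If $n\geq1$, the outer regions are $R_1,\dots,R_n$ in cyclic order. The region $R_i$ is labelled $Y_i$, and its lift runs from $x_{i-1}$ to $x_i$.
\end{enumerate}
\end{definition}

In the first two cases the boundary path is closed. We then regard it as cyclic, and continue its lift periodically by the holonomy, which preserves the label.

Every counterexample has a diagram. Write $g=h_1\cdots h_m$ with $h_j\in H_{Z_j}$ and $Z_j\in\cC$, and choose $x_0$ arbitrarily if $n=0$. Let $D$ be a wedge of an arc and $m$ circles, drawn side by side. Map the arc so that its lift visits $x_0,\dots,x_{n-1}$ in order. Map the $j$th circle so that it lifts to a path from $x_0$ to $h_jx_0$, and label its inside $Z_j$. The outer boundary runs out and back along the arc and then around the circles, so its lift ends at $gx_0$. Draw the rays at the visits to $x_0,\dots,x_{n-1}$.

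A \emph{corner} at a vertex $v$ of $D$ is a sector between consecutive edges or rays at $v$. Fix a lift $x\in\widetilde X$ of the image of $v$. Given a corner at $v$, translate the lift and the label of its region by an element of $N$, so that the corner lies at $x$. If the translated label is $Y$, we say that the corner \emph{sees} $Y$ and has \emph{height} $\dist(x,Y)$. The height does not depend on $x$. When comparing corners at one vertex, we always use the same lift $x$. For example, the two corners beside the ray at $x_i$ see $Y_i$ and $Y_{i+1}$.

\subsection{Minimal diagrams}
Suppose that a counterexample exists. Among all counterexamples and their diagrams, minimise first $n$, then the number of inner regions, and then the heights. Here two diagrams are compared by their numbers of corners of height $t$, for the largest $t$ at which these numbers differ. This is a well-founded order. Let $D$ be minimal.

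Subchains of straight chains are straight. So by the minimality of $n$, the relators $Y_1,\dots,Y_n$ lie in distinct $N$-orbits.

\begin{lemma}\label{lem:distinct}
The corners at any vertex of $D$ see distinct relators, and there are at least two of them. Every inner region has non-trivial holonomy.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that we insert into the boundary path of a region labelled $Y$, or delete from it, a closed subpath whose lift runs from $x$ to $hx$ with $h\in H_Y$. The rest of the lift is then translated by $h^{\pm1}$. For an inner region, the holonomy stays in $H_Y$. For the outer region when $n=0$, it stays outside $H_Y$. For $R_i$, we translate $g$, the vertices $x_i,\dots,x_n$ and the relators $Y_{i+1},\dots,Y_n$ by $h^{\pm1}$. The chain remains straight, since (S2) is quantified over $H_{Y_i}$. In every case we still have a counterexample.

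Now suppose that two corners at $v$ see the same relator $Y$.

If they belong to different regions, then one of these is inner, since different outer regions have labels in different orbits. \emph{Split} $v$ into two vertices, so that the two corners open into each other. This merges the regions, and inserts the boundary path of the inner one into that of the other. By the observation, we obtain a diagram with fewer inner regions.

If they belong to the same region, join them by an arc in that region. This gives a simple closed curve through $v$, which encloses no ray. It encloses a subgraph $D'$ that has at least one edge and is attached to the rest of the diagram only at $v$. The outer boundary of $D'$ is a subpath of the boundary of the region, and lifts to a path from $x$ to $hx$ for some $h\in N$. Since both corners see $Y$, we have $hY=Y$. If $h\notin H_Y$, then $D'$ is a smaller diagram, for a counterexample of length $0$. If $h\in H_Y$, then deleting $D'\setminus\{v\}$ gives a smaller diagram, by the observation. This proves that the corners at $v$ see distinct relators.

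An inner region with trivial holonomy can be given any label. We could then make it see the same relator as a neighbouring region at a common vertex, and merge the two as above. So there is no such region.

Finally, if $D$ is a single vertex then $g=1$, which forces $n\geq2$, so there are at least two corners. Otherwise a vertex with only one corner has valence one and carries no ray. Deleting it together with its edge would give a smaller diagram.
\end{proof}

\begin{lemma}\label{lem:nohide}
Let $v$ be a vertex of $D$ with lift $x$. If two corners at $v$ see $Y$ and $Z$, then $Z$ does not hide $Y$ from $x$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $\kappa$ and $\kappa'$ be the corners seeing $Y$ and $Z$, and let $R$ be the region of $\kappa$. We shall transfer a strip of $R$ to the region of $\kappa'$.

Start at $\kappa$, and follow the boundary of $R$ in one direction or the other for as long as the height strictly increases. In the lift, this gives a path $x=u_0,\dots,u_j=u$ with $j\geq0$. By Lemma~\ref{lem:detour}(2), $Z$ hides $Y$ from each of these vertices. If $R=R_i$, then none of them is an end of the boundary path, by (S1) and because $x_i\in Y_i$. So $u$ has two neighbours $u_-,u_+$ along the boundary, with $u_-=u_{j-1}$ if $j\geq1$. Both have height at most $t=\dist(u,Y)$.

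Let $\alpha$ be the subpath $u_0\cdots u_ju_+$ if $j\geq1$, and $u_-uu_+$ if $j=0$. When the boundary of $R$ is closed, $\alpha$ goes around it at most once. Indeed, $u_0,\dots,u_j$ have distinct heights, and the boundary has length at least two because the holonomy is non-trivial and $X$ has no loops.

Let $\beta$ be obtained from $\alpha$ by replacing $u_-uu_+$ with the path given by Lemma~\ref{lem:detour}(3), with a pause added if that path is trivial. Draw a new arc in $R$ parallel to $\alpha$, and map it to $\widetilde X/N$ by $\beta$. This cuts off from $R$ an inner region $S$ with closed lift $\alpha\beta^{-1}$. Label $S$ by $Z$. By parts (1) and (3) of Lemma~\ref{lem:detour}, every corner of $S$ has height less than $t$.

The corner $\kappa'$ has height $\dist(x,Z)<\dist(x,Y)$. So it is not one of the corners $u_0,\dots,u_j$ of $R$, and it survives outside $S$. Both $\kappa'$ and the corner $u_0$ of $S$ lie at $v$ and see $Z$. Split $v$ to merge $S$ with the region of $\kappa'$.

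The result is a diagram for the same counterexample, with the same number of inner regions as $D$. The region $R$ has lost the corner $u$, which had height $t$. Every other old corner is retained or replaced by one of the same height, and every additional corner has height less than $t$. This contradicts minimality.
\end{proof}

\subsection{Counting angles}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $D$ be a minimal diagram, with $V$ vertices, $E$ edges and $F$ inner regions. Orient the plane, so that the corners at each vertex are cyclically ordered. If a corner sees $Y$, and the corners before and after it see $A$ and $B$, give it the \emph{angle} $\angle_Y(A,B)$. We estimate the sum $\Theta$ of all angles in two ways.

Let $k_v$ be the number of corners at $v$. By Lemmas~\ref{lem:distinct} and~\ref{lem:nohide}, we may apply Lemma~\ref{lem:polygon} at every vertex. Since $V-E+F=1$, we get
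\[\Theta\leq\sum_v4(k_v-2)=4(2E+n-2V)=8F+4n-8.\]

Next, walk along the lifted boundary of a region labelled $Y$, in the direction determined by the orientation. Let $A_0,A_1,\dots,A_m$ be the relators seen on the far side of the successive edges or rays. The angles that we pass are the $\angle_Y(A_{j-1},A_j)$, so their sum is at least $\angle_Y(A_0,A_m)$.

After one circuit of an inner region, $A_m=hA_0$ with $h\in H_Y\setminus\{1\}$. The set $\pr_Y(A_0)$ has $\dist_Y$-diameter at most $1$, so \eqref{eq:nine} gives $\angle_Y(A_0,hA_0)\geq8$.

For the outer regions, choose the orientation so that each $R_i$ is traversed from $x_i$ to $x_{i-1}$. For $0<i<n$, the angles of $R_i$ then add up to at least
\[\angle_{Y_i}(Y_{i+1},Y_{i-1})\geq\dist_{Y_i}(x_i,Y_{i-1})\geq4.\]
Hence $\Theta\geq8F+4(n-1)$, which contradicts the upper bound.
\end{proof}

\section{A local Cohen--Lyndon property}\label{sec:free}

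Let $\cC$ be saturated. Call $Y\in\cC$ \emph{extreme} if there is a non-empty set $P\subset Y$ of $\dist_Y$-diameter at most $1$ with the following property: for all $Z\in\cC\setminus\{Y\}$, every vertex of $\pr_Y(Z)$ is within $\dist_Y$-distance $3$ of $H_YP$.

\begin{lemma}\label{lem:extreme}
A non-empty saturated set $\cC$ with finitely many $N_\cC$-orbits has an extreme member.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:chain}, the relators in a straight chain lie in distinct orbits. So there is a longest straight chain $Y_0,\dots,Y_n$. Put $Y=Y_n$. Let $P=\pr_Y(Y_{n-1})$ if $n\geq1$, and let $P$ be any vertex of $Y$ if $n=0$.

Suppose that $Y$ is not extreme. Then there is a vertex $x\in Y$ with $\dist_Y(x,H_YP)\geq4$ that lies in $\pr_Y(Z)$ for some $Z\in\cC\setminus\{Y\}$. Given $x$, choose such a $Z$ with $\dist(x,Z)$ least.

We claim that no $W\in\cC$ hides $Z$ from $x$. If one does, then $W\neq Y$, and $\Sep(x,W)\subsetneq\Sep(x,Z)$ by Lemma~\ref{lem:between}(1). No hyperplane in $\Sep(x,Z)$ crosses $Y$, because $x\in\pr_Y(Z)$. Hence $x\in\pr_Y(W)$ by (F4). As $W$ is nearer to $x$ than $Z$ is, this is a contradiction.

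So $x_n=x$ and $Y_{n+1}=Z$ extend the straight chain, which is impossible.
\end{proof}

If $\cF$ is a finite set of relators and $N=\langle H_Y:Y\in\cF\rangle$, then $N\cF$ is saturated and $N_{N\cF}=N$. So Theorem~\ref{thm:freeintro} amounts to the following.

\begin{theorem}\label{thm:free}
Let $\cC$ be saturated, with $k<\infty$ orbits under $N=N_\cC$. Then there are orbit representatives $Z_1,\dots,Z_k$ such that $N=H_{Z_1}*\cdots*H_{Z_k}$.
\end{theorem}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. Let $Y$ be extreme, with associated set $P$, and let $\cY=NY$. We build a tree on which $N$ acts.

\smallskip\noindent\emph{Ports.}
Let $B=\{y\in Y:\dist_Y(y,P)\leq3\}$. This set has $\dist_Y$-diameter at most $7$, so by \eqref{eq:nine} its $H_Y$-translates are pairwise at $\dist_Y$-distance at least $2$. For $g\in N$, call $gB$ a \emph{port} of $gY$, and regard ports of different relators as different. By Corollary~\ref{cor:stab}, the ports of $Y$ are exactly the $H_Y$-translates of $B$. So $N$ acts freely and transitively on the set of all ports.

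Let $W\in\cY$ and $Z\in\cC\setminus\{W\}$. The set $\pr_W(Z)$ is covered by ports of $W$ and has $\dist_W$-diameter at most $1$. It therefore lies in a single port, which we call $\sigma_Z(W)$. By Lemma~\ref{lem:between}(1), for $Z,Z'\in\cC\setminus\{W\}$,
\begin{equation}\label{eq:closer}
\sigma_Z(W)\neq\sigma_{Z'}(W)\quad\Longrightarrow\quad\dist(Z,W)<\dist(Z,Z')\ \text{ and }\ \dist(Z',W)<\dist(Z,Z').
\end{equation}

\smallskip\noindent\emph{The tree.}
For $W\in\cY$, the function $\sigma_W$ is defined on $\cY\setminus\{W\}$. Given a port $q$ of $W$, extend it to a function $\sigma_q$ on $\cY$ by setting $\sigma_q(W)=q$. Call the functions $\sigma_q$ \emph{sectors}. Let $T$ be the bipartite graph whose vertices are the members of $\cY$ and the sectors, with an edge joining $W$ to $\sigma_q$ for each port $q$ of $W$.

Two edges at $W$ lead to sectors that differ at $W$ and nowhere else. Going once around an embedded cycle through $W$ would thus change the value at $W$ exactly once. So $T$ has no cycles.

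We show that distinct $W,W'\in\cY$ are joined by a path in $T$, by induction on $\dist(W,W')$. If $\sigma_W$ and $\sigma_{W'}$ agree on $\cY\setminus\{W,W'\}$, then the ports $\sigma_{W'}(W)$ and $\sigma_W(W')$ define the same sector, which is adjacent to both $W$ and $W'$. Otherwise \eqref{eq:closer} provides a member of $\cY$ to which both are strictly closer, and the induction hypothesis applies.

So $T$ is a tree. The group $N$ acts on it preserving the bipartition, and acts freely and transitively on edges. By Bass--Serre theory~\cite[I.4.1]{Ser80},
\[N=H_Y*N',\qquad\text{where } N'=\Stab_N(\sigma_B).\]

\smallskip\noindent\emph{The other factor.}
Let $Z\in\cC\setminus\cY$, and let $W\in\cY$ be nearest to $Z$. By \eqref{eq:closer}, $\sigma_Z$ agrees with $\sigma_W$ on $\cY\setminus\{W\}$. So $\sigma_Z$ is a sector, and it is fixed by $H_Z$. Put
\[\cC'=\{Z\in\cC\setminus\cY:\sigma_Z=\sigma_B\}.\]
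Then $H_Z\leq N'$ for all $Z\in\cC'$. Since $N$ is transitive on sectors, $\cC'$ meets each $N$-orbit other than $\cY$ in exactly one $N'$-orbit.

The retraction $r\colon H_Y*N'\to N'$ kills $H_W$ for every $W\in\cY$. For $Z\in\cC'$ and $g\in N$, it maps $H_{gZ}$ onto $H_{r(g)Z}$. Since the groups $H_W$ and $H_{gZ}$ generate $N$, it follows that $N'=N_{\cC'}$. Thus $\cC'$ is saturated and has $k-1$ orbits, and the induction hypothesis completes the proof.
\end{proof}

\section{Asphericity}\label{sec:asph}

\begin{theorem}\label{thm:asph}
If $X^*$ satisfies the $C(9)$ condition, then $\bar X^*$ is contractible. If $X^*$ is also reduced, then it is a $K(\pi_1X^*,1)$.
\end{theorem}

\begin{proof}
For a saturated set $\cC$, let $\widetilde X_\cC$ be $\widetilde X$ with a cone attached over each member of $\cC$, and let $E_\cC=\widetilde X_\cC/N_\cC$. By Corollary~\ref{cor:stab}, $E_\cC$ is $\widetilde X/N_\cC$ with one cone over $Y/H_Y$ for each orbit of relators $Y\in\cC$. In particular, $E_\cR=\bar X^*$.

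Suppose first that $\cC$ has finitely many orbits, and let $Z_1,\dots,Z_k$ be as in Theorem~\ref{thm:free}. Form a space $A$ by joining a basepoint to each $Z_j/H_{Z_j}$ by an arc. Paths in $\widetilde X$ from a base vertex to the $Z_j$ define a map $A\to\widetilde X/N_\cC$. By Theorem~\ref{thm:free}, it is an isomorphism on fundamental groups. Both spaces are aspherical, so it is a homotopy equivalence. Hence $E_\cC$ is homotopy equivalent to $A$ with each $Z_j/H_{Z_j}$ coned off, which is contractible.

Now let $\cC=\langle H_Y:Y\in\cF\rangle\cF$, where $\cF$ ranges over the directed set of finite subsets of $\cR$. The complexes $\widetilde X_\cC$ exhaust $\widetilde X_\cR$, and the groups $N_\cC$ exhaust $K$. So the cellular chain complex of $\bar X^*$ is the direct limit of those of the $E_\cC$, and $\bar X^*$ is acyclic. It is also simply connected, since $\pi_1(\widetilde X/K)=K$ is generated by the $H_Y$. By the theorems of Hurewicz and Whitehead, $\bar X^*$ is contractible.

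If $X^*$ is reduced, then $\bar X^*$ is its universal cover.
\end{proof}

\section{Final comments}\label{sec:comments}

\subsection{Relators embed}
In~\cite{Are24} the cones of $\bar X^*$ are described as cones over the images of the relators, using the known fact that $Y/H_Y\to\widetilde X/K$ is an embedding. This fact also follows from Proposition~\ref{prop:chain}, with $\cC=\cR$. Suppose that $g\in K$ and that $gY$ meets $Y$. If $gY\neq Y$, then $Y,gY$ is a straight chain for any choice of $x_0\in Y\cap gY$, which is impossible. So $gY=Y$, and $g\in H_Y$.

\subsection{The number nine}
Inequality~\eqref{eq:nine} is used twice, both times with nothing to spare. It gives each inner region an angle sum of at least $9-1=8$, and it keeps distinct ports at distance at least $9-7=2$.

\subsection{The full Cohen--Lyndon property}
It is also shown in~\cite{Are24} that $K$ itself is a free product of groups $H_Y$, one for each $K$-orbit of relators. Theorem~\ref{thm:free} gives this when there are finitely many $K$-orbits. We do not reprove it in general, since the decompositions that we obtain for nested saturated sets need not extend one another. As Section~\ref{sec:asph} shows, asphericity does not depend on it.

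\begin{thebibliography}{BDD+23}

\bibitem[Are23a]{Are23a} M.~Arenas, \emph{Asphericity of cubical presentations: the 2-dimensional case}, arXiv:2305.06296.

\bibitem[Are23b]{Are23b} M.~Arenas, \emph{The Cohen--Lyndon property in non-metric small-cancellation}, with an appendix by M.~Arenas and K.~Duda, arXiv:2310.20288.

\bibitem[Are24]{Are24} M.~Arenas, \emph{Asphericity of cubical presentations: the general case}, arXiv:2410.16390.

\bibitem[AJW23]{AJW23} M.~Arenas, K.~Jankiewicz and D.~T. Wise, \emph{Hyperbolicity in non-metric cubical small-cancellation}, arXiv:2309.16860.

\bibitem[Beh06]{Beh06} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem[BBF15]{BBF15} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

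\bibitem[BDD+23]{BDD23} M.~Bestvina, R.~Dickmann, G.~Domat, S.~Kwak, P.~Patel and E.~Stark, \emph{Free products from spinning and rotating families}, Enseign. Math. \textbf{69} (2023), 235--260.

\bibitem[Che00]{Che00} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem[CMM21]{CMM21} M.~Clay, J.~Mangahas and D.~Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. \textbf{157} (2021), 1807--1852.

\bibitem[CL63]{CL63} D.~E. Cohen and R.~C. Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. \textbf{108} (1963), 526--537.

\bibitem[CT00]{CT00} J.~M. Corson and B.~Trace, \emph{Diagrammatically reducible complexes and Haken manifolds}, J. Austral. Math. Soc. Ser. A \textbf{69} (2000), 116--126.

\bibitem[DGO17]{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

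\bibitem[Jan17]{Jan17} K.~Jankiewicz, \emph{The fundamental theorem of cubical small cancellation theory}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4311--4346.

\bibitem[Lyn66]{Lyn66} R.~C. Lyndon, \emph{On Dehn's algorithm}, Math. Ann. \textbf{166} (1966), 208--228.

\bibitem[Sag95]{Sag95} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem[Ser80]{Ser80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Wis21]{Wis21} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
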